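\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof for singular Monge-Amp\`ere equations]{A short proof of existence and optimal boundary regularity for singular Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular Monge-Amp\`ere equation, optimal H\"older exponent, largest subsolution, inscribed ellipsoid}

\begin{abstract}
We give a short proof of Le's theorem that $\det D^2u=|u|^{-p}$, with $p>0$ and zero boundary values on a bounded convex domain in $\R^n$, has a unique convex solution, whose optimal global H\"older exponent is $\frac{2}{n+p}$. Existence is proved without approximating the domain or the equation. Optimality follows, for all $p>0$, by touching the solution with a quadratic polynomial. The boundary estimates extend to the equation of proper affine hyperspheres.
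\end{abstract}
\maketitle

\section{Introduction and statements of the main results}

The subject of this note is the singular Dirichlet problem
\begin{equation}
\label{SMA}
\left\{
\begin{alignedat}{2}
\det D^2u&=|u|^{-p}\quad&&\text{in }\Omega,\\
u&=0&&\text{on }\p\Omega,
\end{alignedat}
\right.
\end{equation}
for a convex function $u$ on an arbitrary bounded open convex set $\Omega\subset\R^n$, where $n\geq2$ and $p>0$. Our aim is to simplify the proof of its solvability and of the sharp H\"older regularity of its solution.

The case $p=n+2$ describes hyperbolic affine spheres and goes back to Cheng and Yau \cite{CY}. For general $p$, existence and the global H\"older estimate were proved by Jian, Li and Tu \cite[Theorem 1.1]{JLT} and by Le \cite[Theorem 1.1]{L1}. A viscosity treatment of a wider class of equations is due to Li and Li \cite{LL}. Le showed that the exponent cannot be improved, first for $p\geq1$ in \cite{L1} and then for all $p>0$ in \cite[Theorem 1.1]{L2}. Flat boundary pieces of lower dimension were recently studied by Nie \cite{N}.

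The result we reprove is \cite[Theorem 1.1]{L1}, with part (iii) in the full range of $p$.

\begin{thm}
\label{mainthm}
Let $\Omega\subset\R^n$ $(n\geq2)$ be a bounded open convex domain, let $p>0$, and put $\alpha=\frac{2}{n+p}$.
\begin{enumerate}
\item[(i)] Problem \eqref{SMA} has exactly one convex solution $u\in C^\infty(\Omega)\cap C(\overline\Omega)$.
\item[(ii)] This solution belongs to $C^\alpha(\overline\Omega)$, and
$$|u(x)|\leq C(n,p,\diam\Omega)\,[\dist(x,\p\Omega)]^{\alpha}\quad\text{for all }x\in\Omega.$$
\item[(iii)] Suppose that $\p\Omega$ contains an $(n-1)$-dimensional ball with center $x_0$ and inner unit normal $\nu$. Then $|u(x_0+t\nu)|\geq ct^\alpha$ for some $c>0$ and all small $t>0$. In particular, $u\notin C^\beta(\overline\Omega)$ for every $\beta>\alpha$.
\end{enumerate}
\end{thm}

We define $u$ as the supremum of all negative subsolutions. A monomial bounds $|u|$ from above, and a quadratic polynomial on an inscribed ellipsoid bounds it from below. To see that $u$ is a solution, we solve $\det D^2w=|u|^{-p}$ on a sublevel set of $u$, treating the right-hand side as given. Homogeneity then forces the maximum and the minimum of $u/w$ to equal $1$.

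\begin{rem}
The proof saves the following steps of the earlier ones.
\begin{enumerate}
\item[(i)] In \cite{L1}, existence is obtained by smoothing the domain, regularizing the equation, and applying the global theory of Caffarelli, Nirenberg and Spruck \cite{CNS}. The passage to the limit uses a lower bound based on John's lemma, the Arzel\`a-Ascoli theorem, and the stability of Monge-Amp\`ere measures. The proof in \cite{JLT} is a similar approximation starting from \cite{CY}. None of these steps occurs here. Apart from Schauder theory, we quote only Theorem \ref{classical}, which concerns a given positive Lipschitz right-hand side. The earlier proofs need interior regularity theory as well.
\item[(ii)] In \cite{L1,L2}, optimality comes from singular supersolutions on specially shaped domains, and those of \cite{L2} are not convex when $p<2$. Here they are replaced by Lemma \ref{elllem}, in which the only Hessian is constant and diagonal. The same lemma provides the nondegeneracy needed for existence.
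\end{enumerate}
\end{rem}

\begin{rem}
Each of our tools has precedents. Taking the supremum of viscosity subsolutions is Perron's method, in the form due to Ishii \cite{I}. Comparing two functions through their quotient is a familiar device for homogeneous equations; see the account of Le's subcritical comparison principle in \cite[Section 2.2]{N}. Lemma \ref{elllem} adapts the standard proof of the volume bound for sections (see, for example, \cite{M}), and is a pointwise counterpart of \cite[Lemma 2.3]{L1}. The upper bound follows the barrier method of \cite{C1,JLT,L1}, with a barrier whose determinant is read off from its homogeneity. Products of powers of the coordinates also occur in Calabi's affine sphere \cite{Cal} and in a barrier of Nie \cite{N}. The short arguments for uniqueness and for the H\"older seminorm are those of \cite[Lemma 2.1]{L1} and \cite[Lemma 2.1]{JLT}.
\end{rem}

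The same monomial and the same quadratic polynomial handle a gradient term.

\begin{thm}
\label{kthm}
Let $\Omega\subset\R^n$ $(n\geq2)$ be a bounded open convex domain containing the origin. Let $p,k>0$ and $a=\frac{2+k}{n+p+k}$. Suppose that $u\in C^2(\Omega)\cap C(\overline\Omega)$ is a convex solution of
\begin{equation}
\label{SMAk}
\left\{
\begin{alignedat}{2}
\det D^2u&=|u|^{-p}(x\cdot Du-u)^{-k}\quad&&\text{in }\Omega,\\
u&=0&&\text{on }\p\Omega.
\end{alignedat}
\right.
\end{equation}
Then parts (ii) and (iii) of Theorem \ref{mainthm} hold with $a$ in place of $\alpha$, and with $C$ depending also on $k$ and $\dist(0,\p\Omega)$.
\end{thm}

For $p=n+k+2$, this is the equation of proper affine hyperspheres solved by Chen and Huang \cite{CH}. In that case $a=\frac{2+k}{2n+2k+2}$, and we recover the other theorem of Le's paper, \cite[Theorem 1.4]{L1}.

We write $x=(x',x_n)$ with $x'\in\R^{n-1}$, and set $d(x)=\dist(x,\p\Omega)$ and $L=\diam\Omega$.

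Section \ref{subsect} contains the two lemmas on subsolutions and the classical theorem that we quote. Theorems \ref{mainthm} and \ref{kthm} are proved in Sections \ref{pfsect} and \ref{ksect}, respectively.

\section{Subsolutions of singular Monge-Amp\`ere equations}
\label{subsect}

A \emph{subsolution} is a convex function $v:\Omega\to(-\infty,0)$ such that
$$|v(x)|^p\det D^2\varphi(x)\geq1$$
whenever $\varphi$ is $C^2$ near $x\in\Omega$ and $v-\varphi$ has a local maximum at $x$. No boundary condition is imposed.

This notion is local. For a negative convex $C^2$ function it means $|v|^p\det D^2v\geq1$, because $0\leq D^2v\leq D^2\varphi$ at a local maximum of $v-\varphi$. The maximum of two subsolutions is a subsolution: if $\max\{v_1,v_2\}-\varphi$ has a local maximum at $x$ and $v_1(x)\geq v_2(x)$, then so does $v_1-\varphi$.

The first lemma bounds $|v|$ from below for every subsolution $v$.

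\begin{lem}[Inscribed ellipsoids]
\label{elllem}
Let $Q(x)=\sum_{i=1}^n(x_i-z_i)^2/r_i^2$, and suppose that the ellipsoid $E=\{Q\leq1\}$ lies in $\Omega$. Then every subsolution $v$ satisfies
$$|v(z)|^{n+p}\geq2^{-n}(r_1\cdots r_n)^2.$$
\end{lem}

\begin{proof}
Let $h=|v(z)|$. The function $v-hQ$ equals $-h$ at $z$ and is less than $-h$ on $\p E$. Its maximum over $E$ is therefore attained at an interior point $\bar x$, and $-h\leq v(\bar x)<0$. Hence
\[1\leq|v(\bar x)|^p\det D^2(hQ)\leq h^p(2h)^n(r_1\cdots r_n)^{-2}.\qedhere\]
\end{proof}

The second lemma supplies subsolutions that vanish on a supporting hyperplane.

\begin{lem}[A monomial barrier]
\label{monlem}
Given $a\in(0,1)$, let $a_n=a$ and $a_i=\frac{1-a}{n}$ for $i<n$. The function
$$v_a(x)=-x_1^{a_1}\cdots x_n^{a_n}$$
is convex in $G=(1,1+L)^{n-1}\times(0,\infty)$, and there is $c_0=c_0(n,a,L)>0$ such that
$$x_n^a\leq|v_a|\leq(1+L)x_n^a\quad\text{and}\quad\det D^2v_a\geq c_0|v_a|^nx_n^{-2}\quad\text{in }G.$$
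\end{lem}

\begin{proof}
Note that $\sum a_i<1$, which gives the bounds on $|v_a|$. We have
$$x_ix_jD_{ij}v_a=|v_a|A_{ij},\quad\text{where }A_{ij}=a_i\delta_{ij}-a_ia_j.$$
The constant matrix $A$ is positive definite, since $(\sum a_i\xi_i)^2\leq(\sum a_i)\sum a_i\xi_i^2$. Thus $v_a$ is convex and $\det D^2v_a=|v_a|^n(x_1\cdots x_n)^{-2}\det A$. Take $c_0=(1+L)^{2-2n}\det A$.
\end{proof}

Finally, we recall the classical solvability of the nonsingular equation. It combines Aleksandrov's existence theorem with Caffarelli's theorems on strict convexity \cite{C1} and interior regularity \cite{C2}; see \cite[Sections 2.4, 4.2 and 4.10]{F}.

\begin{thm}[Aleksandrov, Caffarelli]
\label{classical}
Let $U\subset\R^n$ be a bounded open convex set, and let $f$ be positive and Lipschitz on $\overline U$. Then there is a convex $w\in C^{2,1/2}_{\rm loc}(U)\cap C(\overline U)$ with $\det D^2w=f$ in $U$ and $w=0$ on $\p U$.
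\end{thm}

\section{Proof of Theorem \ref{mainthm}}
\label{pfsect}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(i) Define
$$u(x)=\sup\{v(x):v\text{ is a subsolution}\},\qquad x\in\Omega.$$

{\it Step 1: Bounds for $u$.} Fix $z\in\Omega$, and take a supporting hyperplane of $\Omega$ at a boundary point nearest to $z$. After a rigid motion sending this hyperplane to $\{x_n=0\}$, we may assume that $\Omega\subset G$ and $z_n=d(z)$. Apply Lemma \ref{monlem} with $a=\alpha\in(0,1)$, and let $K=c_0^{-1/(n+p)}$. Then
$$|Kv_\alpha|^p\det D^2(Kv_\alpha)\geq|v_\alpha|^{n+p}x_n^{-2}\geq1.$$
So $Kv_\alpha$ is a subsolution, and $u(z)\geq Kv_\alpha(z)$. On the other hand, Lemma \ref{elllem}, applied to a small ball centered at $z$, bounds all subsolutions away from zero at $z$. Therefore
\begin{equation}
\label{bounds}
-C\,d(z)^\alpha\leq u(z)<0\quad\text{for all }z\in\Omega,
\end{equation}
where $C=K(1+L)$ depends only on $n$, $p$ and $L$. As a supremum of convex functions, $u$ is convex, and hence locally Lipschitz in $\Omega$. By \eqref{bounds}, it extends continuously by zero to $\p\Omega$.

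{\it Step 2: The function $u$ solves the equation.} Fix $0<\e<\max|u|$ and let $U=\{u<-\e\}$. This set is open and convex, and $\overline U\subset\Omega$, so $|u|^{-p}$ is positive and Lipschitz on $\overline U$. By Theorem \ref{classical}, there is a convex $w\in C^{2,1/2}_{\rm loc}(U)\cap C(\overline U)$ with
$$\det D^2w=|u|^{-p}\quad\text{in }U,\qquad w=-\e\quad\text{on }\p U.$$
By convexity, $w\leq-\e$. The quotient $\rho=u/w$ is thus positive and continuous on $\overline U$, and it equals $1$ on $\p U$. For every $\lambda>0$,
\begin{equation}
\label{key}
|\lambda w|^p\det D^2(\lambda w)=\lambda^{n+p}\rho^{-p}\quad\text{in }U.
\end{equation}
We claim that $\rho\equiv1$.

Suppose that $M=\max\rho>1$, and let $\lambda=M^{p/(n+p)}\in(1,M)$. By \eqref{key}, $\lambda w$ is a subsolution in $U$. Since $u>-\lambda\e$ on $\p U$, each point of $\p U$ has a neighborhood in which some subsolution exceeds $-\lambda\e$. Taking the maximum of finitely many of these, we obtain a subsolution $v$ in $\Omega$ with $v>\lambda w$ on $\p U$. The function equal to $\max\{v,\lambda w\}$ in $U$ and to $v$ in $\Omega\setminus U$ agrees with $v$ near $\p U$, so it is a subsolution too. Hence $\lambda w\leq u$ in $U$. This says that $\rho\leq\lambda<M$, a contradiction.

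Suppose that $m=\min\rho<1$, so that $m<m^{p/(n+p)}<1$. Since $w<0$, the function $\rho$ is the infimum of $v/w$ over all subsolutions $v$. We can therefore choose $v$ with
$$0<\lambda:=\min_{\overline U}\frac vw<m^{p/(n+p)}.$$
On $\p U$ we have $v/w\geq\rho=1$, so this minimum is attained at some $\bar x\in U$. Then $v\leq\lambda w$ in $U$, with equality at $\bar x$. The definition of a subsolution, with $\varphi=\lambda w$, and \eqref{key} give
$$1\leq\lambda^{n+p}\rho(\bar x)^{-p}\leq\lambda^{n+p}m^{-p}<1,$$
again a contradiction.

Thus $u=w$ in $U$. As $\e$ is arbitrary, $u$ belongs to $C^{2,1/2}_{\rm loc}(\Omega)$ and solves \eqref{SMA}. Since $u<0$ and $D^2u>0$, the equation is smooth and elliptic along $u$, and Schauder theory gives $u\in C^\infty(\Omega)$; see \cite[Lemma 17.16]{GT}.

{\it Step 3: Uniqueness.} Let $u_1,u_2$ be convex solutions. At a positive maximum of $u_1-u_2$, necessarily interior, we would have $u_2<u_1<0$ and $0\leq D^2u_1\leq D^2u_2$. The first relation gives $|u_1|^{-p}>|u_2|^{-p}$, while the second gives $|u_1|^{-p}\leq|u_2|^{-p}$. Hence $u_1\leq u_2$, and $u_1=u_2$ by symmetry.

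\medskip
(ii) The pointwise estimate is \eqref{bounds}. Given distinct $x,y\in\Omega$, let $\xi$ be the point where the ray from $x$ through $y$ meets $\p\Omega$, and let $\eta=\xi-(y-x)\in\Omega$. Convexity along this ray gives
\begin{equation}
\label{holder}
u(y)-u(x)\leq u(\xi)-u(\eta)=|u(\eta)|\leq C|x-y|^\alpha.
\end{equation}
Exchanging $x$ and $y$, we conclude that $u\in C^\alpha(\overline\Omega)$.

\medskip
(iii) Rotate the coordinates so that $\nu=e_n$. The domain $\Omega$ contains the interior of the convex hull of the given flat ball and any point of $\Omega$. Hence it contains a cylinder $x_0+\{|x'|\leq r,\ 0<x_n\leq2r\}$ for some $r>0$. For $0<t\leq r$, the ellipsoid with center $x_0+te_n$ and semi-axes $r,\dots,r,t/2$ lies in this cylinder. By Lemma \ref{elllem},
$$|u(x_0+te_n)|^{n+p}\geq2^{-n-2}r^{2n-2}\,t^2.$$
This is the asserted lower bound. Since $u(x_0)=0$, it excludes every H\"older exponent larger than $\alpha$.
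\end{proof}

\section{Proof of Theorem \ref{kthm}}
\label{ksect}

\begin{proof}[Proof of Theorem \ref{kthm}]
Write the equation in \eqref{SMAk} as $F[u]=1$, where
$$F[v]=|v|^p(x\cdot Dv-v)^k\det D^2v.$$
It is invariant under rotations about the origin. By convexity, $u<0$ and $x\cdot Du-u\geq-u(0)>0$ in $\Omega$.

{\it Step 1: The upper bound.} Fix $z\in\Omega$. After a rotation, there is $b\in\R^n$ with $\Omega+b\subset G$ and $z_n+b_n=d(z)$. Since $\Omega$ contains the ball of radius $d(0)$ about the origin, all $b_i$ are positive and $b_n\geq d(0)$. Let $y=x+b$ and $v(x)=Kv_a(y)$, with $v_a$ as in Lemma \ref{monlem}. Then
$$x\cdot Dv-v=|v|\Big(1-\sum_{i=1}^na_i+\sum_{i=1}^n\frac{a_ib_i}{y_i}\Big)\geq a\,d(0)\frac{|v|}{y_n}.$$
Consequently, for a suitable $K=K(n,p,k,L,d(0))$,
$$F[v]\geq c_0[a\,d(0)]^k|v|^{n+p+k}y_n^{-2-k}\geq c_0[a\,d(0)]^kK^{n+p+k}=1.$$
The function $v-u$ is continuous on $\overline\Omega$ and nonpositive on $\p\Omega$. At a positive maximum we would have $u<v<0$, $Dv=Du$ and $0<D^2v\leq D^2u$, whence $F[v]<F[u]=1$. This is impossible, so $v\leq u$ and
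$$|u(z)|\leq K(1+L)\,d(z)^a.$$
As in \eqref{holder}, it follows that $u\in C^a(\overline\Omega)$.

{\it Step 2: The lower bound.} Let $\{Q\leq1\}$ be the ellipsoid in the proof of Theorem \ref{mainthm} (iii), and let $h=|u(x_0+t\nu)|$. As in Lemma \ref{elllem}, the function $u-hQ$ has an interior maximum point $\bar x$ in this ellipsoid, with $|u(\bar x)|\leq h$. At that point, $D^2u\leq hD^2Q$ and $|Du|=h|DQ|\leq4h/t$. Since $|\bar x|\leq L$ and $t\leq L$, we get $\bar x\cdot Du(\bar x)-u(\bar x)\leq5Lh/t$. Therefore
$$1=F[u](\bar x)\leq h^p\Big(\frac{5Lh}{t}\Big)^k\frac{4(2h)^n}{r^{2n-2}t^2}.$$
Thus $h\geq ct^a$ with $c>0$ independent of $t$, and $u\notin C^\beta(\overline\Omega)$ for $\beta>a$.
\end{proof}

\begin{thebibliography}{CNS}

\bibitem[C1]{C1} L. A. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity. {\it Ann. of Math.} (2) {\bf 131} (1990), 129--134.

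\bibitem[C2]{C2} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation. {\it Ann. of Math.} (2) {\bf 131} (1990), 135--150.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations. I. Monge-Amp\`ere equation. {\it Comm. Pure Appl. Math.} {\bf 37} (1984), 369--402.

\bibitem[Cal]{Cal} E. Calabi, Complete affine hyperspheres. I. {\it Symposia Mathematica}, Vol. X, Academic Press, London, 1972, 19--38.

\bibitem[CH]{CH} H. Chen and G. Huang, Existence and regularity of the solutions of some singular Monge-Amp\`ere equations. {\it J. Differential Equations} {\bf 267} (2019), 866--878.

\bibitem[CY]{CY} S. Y. Cheng and S. T. Yau, On the regularity of the Monge-Amp\`ere equation $\det(\p^2u/\p x_i\p x_j)=F(x,u)$. {\it Comm. Pure Appl. Math.} {\bf 30} (1977), 41--68.

\bibitem[F]{F} A. Figalli, {\it The Monge-Amp\`ere equation and its applications}. European Mathematical Society, Z\"urich, 2017.

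\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}. Springer, Berlin, 2001.

\bibitem[I]{I} H. Ishii, Perron's method for Hamilton-Jacobi equations. {\it Duke Math. J.} {\bf 55} (1987), 369--384.

\bibitem[JLT]{JLT} H. Jian, Y. Li and X. Tu, On a class of degenerate and singular Monge-Amp\`ere equations. arXiv:1908.06396.

\bibitem[L1]{L1} N. Q. Le, Optimal boundary regularity for some singular Monge-Amp\`ere equations on bounded convex domains. arXiv:2104.10056.

\bibitem[L2]{L2} N. Q. Le, Remarks on sharp boundary estimates for singular and degenerate Monge-Amp\`ere equations. arXiv:2206.00492.

\bibitem[LL]{LL} M. Li and Y. Li, Existence, uniqueness and interior regularity of viscosity solutions for a class of Monge-Amp\`ere type equations. arXiv:2307.15957.

\bibitem[M]{M} C. Mooney, Partial regularity for singular solutions to the Monge-Amp\`ere equation. {\it Comm. Pure Appl. Math.} {\bf 68} (2015), 1066--1084.

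\bibitem[N]{N} X. Nie, (In)finiteness of slopes for Monge-Amp\`ere equations at flat boundary pieces. arXiv:2610.12165.

\end{thebibliography}

\end{document}
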